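\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\step}[1]{\medskip\noindent{\bf #1)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\Large\bf Local maximizers of the isotropy constant\\ are ruled but need not be polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Meyer and Reisner proved that a local maximizer of the isotropy constant in $\R^n$ has no boundary point of positive generalized curvature. We prove the same for all its affine blow-ups, and show that its boundary is covered by segments outside a set of Hausdorff dimension less than $n-1$. We then show that a local maximizer need not be a polytope. There are counterexamples for every $n\ge5$ and, among centrally symmetric bodies, for every $n\ge25$.
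\end{abstract}

\section{Introduction and statement of the main results.}

Let $K\subset\R^n$, $n\ge2$, be a convex body with volume $|K|$, centroid $g_K$ and covariance matrix $\Cov(K)$. Its {\em isotropy constant} is the affine invariant $L_K$ given by
$$L_K^{2n}=\frac{\det\Cov(K)}{|K|^2}.$$
We call $K$ a {\em local maximizer} if $L_{K'}\le L_K$ for all convex bodies $K'$ near $K$ in the Hausdorff distance. It is a {\em strict} one if equality occurs only for affine images of $K$. Restricting $K$ and $K'$ to origin-symmetric bodies defines {\em symmetric local maximizers}.

Klartag and Lehec \cite{KL} solved Bourgain's slicing problem by bounding $L_K$ by an absolute constant. According to a recent preprint of OpenAI \cite{O}, simplices are the only global maximizers. Among symmetric bodies the global maximum is conjectured to be attained by the cube; see \cite{KM}.

Less is known about local maximizers. In the plane they are triangles \cite{CCG,Sa}. Campi, Colesanti and Gronchi \cite{CCG} excluded $C^2$ pieces of the boundary with positive curvature. Meyer and Reisner \cite{MR} excluded, in both classes, even one point of positive generalized curvature, and they also excluded open strictly convex pieces. Rademacher \cite{R} proved that a simplicial maximizer is a simplex. Kipp \cite{Ki} proved that the Minkowski summands of the polar of a local maximizer span a cone of dimension at most $(n^2+3n)/2$; his paper surveys further results on polytopes.

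Our first theorem strengthens the results of \cite{MR}. For a closed convex set $C$, let $E(C)$ be the set of points of $\partial C$ which belong to no non-degenerate segment of $\partial C$, not even as an end-point. An {\em affine blow-up} of $K$ is a limit of affine images of $K$ which are magnified in all directions (Definition~\ref{blow}).

\begin{theorem}\label{t1}
Let $K\subset\R^n$ be a local maximizer or a symmetric local maximizer.

{\rm(i)} The Hausdorff dimension of $E(K)$ is less than $n-1$.

{\rm(ii)} If $C$ is $K$ or an affine blow-up of $K$, then $\partial C$ has no point of positive generalized curvature, and $E(C)$ has $(n-1)$-dimensional measure zero.
\end{theorem}

For instance, (ii) excludes any point at which $\partial K$ is a graph $y=(1+o(1))\sum|Y_i|^{p_i}$ with all $p_i>1$. The theorem of \cite{MR} corresponds to $p_1=\dots=p_{n-1}=2$.

Meyer and Reisner present their theorem as a step towards showing that maximizers are polytopes. For local maximizers, which are the subject of their theorem, this conclusion is false.

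\begin{theorem}\label{t2}
Let $n=5+j$ with $j\ge0$. The $n$-dimensional convex body
$$\Big\{(X,x);\ X\hbox{ a real positive semidefinite $3\times3$ matrix},\ x\in\R_+^j,\ \tr X+\sum_l x_l=1\Big\}$$
is a strict local maximizer.
\end{theorem}

\begin{theorem}\label{t3}
Let $n=r^2+j$ with $r\ge5$ and $0\le j\le2r$, and let $B_r$ be the unit ball of the operator norm on real $r\times r$ matrices. Then $B_r\times[-1,1]^j$ is a strict symmetric local maximizer.
\end{theorem}

All these bodies have infinitely many extreme points, and Theorem~\ref{t3} covers every $n\ge25$. When $j=0$ they have no facet at all. For $n=5$, two of the four principal curvatures are positive almost everywhere. In particular, local maximality alone cannot single out the simplex or the cube, nor even the polytopes. We do not know what happens for $n=3,4$, or for $3\le n\le24$ in the symmetric class. The global symmetric problem is not settled here.

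The first variation of $L_K$ and the test by caps and cones come from \cite{R,MR}. The second variation along smooth families was computed in \cite{Ki}. Passing to the cone over a body follows Klartag \cite{K}, who studied positive semidefinite matrices of trace one in connection with the volume product. Choosing an affine position and then gaining to first order from the bending of faces is in the spirit of \cite{NPRZ}.

Section 2 contains the general tools, notably a sufficient condition for local maximality against arbitrary convex perturbations (Proposition~\ref{crit}). The three theorems are proved in Sections 3, 4 and 5.

\section{Notations and preliminary results.}

We write $|\cdot|$ also for the Euclidean and Hilbert--Schmidt norms, and $c$ for positive constants which may change from line to line. Given $K$, put
$$f(x)=\langle\Cov(K)^{-1}(x-g_K),x-g_K\rangle-(n+2).$$

\begin{lemma}\label{var}
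For $K'$ close to $K$, let $\delta=|K|^{-1}\big(\int_{K'}f-\int_Kf\big)$. Then
$$\delta-c|K'\triangle K|^2\le 2n\log\frac{L_{K'}}{L_K}\le\delta+c\,(|K'|-|K|)^2.$$
\end{lemma}

\begin{proof}
We may assume that $g_K=0$ and $\Cov(K)=I$. The middle term is a smooth function of the integrals of $1$, $x$ and $x\otimes x$ over $K'$, whose increments are $O(|K'\triangle K|)$. Its linear part is $\delta$, as in \cite[Proposition 4]{MR}. This gives the lower bound. Let $t=|K'|/|K|-1$. Then $\int_{K'}|x|^2=|K|(n+\delta+(n+2)t)$. By the arithmetic-geometric mean inequality, the middle term is at most
$$n\log\Big(1+\frac{\delta+(n+2)t}n\Big)-(n+2)\log(1+t)\le\delta+(n+2)(t-\log(1+t)).\qedhere$$
\end{proof}

\begin{definition}\label{blow}
A closed convex set $C\ne\R^n$ with non-empty interior is an {\em affine blow-up} of $K$ if $T_i^{-1}K\to C$ for some affine bijections $T_i$ whose linear parts tend to $0$. Convergence means locally uniform convergence of the distance functions. A boundary point has {\em positive generalized curvature} if, in some affine coordinates centered at it, the boundary is locally a graph $y=(1+o(1))|Y|^2$.
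\end{definition}

By a diagonal argument, a blow-up of a blow-up of $K$ is a blow-up of $K$.

\begin{lemma}\label{poly}
Let $K$ be as in Theorem~\ref{t1}. Then $f=0$ on $E(K)$. For each blow-up $C$ of $K$ there is a non-zero convex polynomial $p$ of degree at most $2$ such that $p=0$ on $E(C)$, and $\int_{C\cap H}p\ge0$ for every half-space $H$ for which $C\cap H$ is a convex body.
\end{lemma}

\begin{proof}
Let $K_i=T_i^{-1}K\to C$, and let $N_i$ be the norm of the polynomial $f\circ T_i$. Along a subsequence, $p_i=f\circ T_i/N_i\to p\ne0$. The boundaries $\partial K_i$ meet a fixed ball, and $|\nabla f|$ is bounded below on $\partial K$. So the least singular value of the linear part of $T_i$ is at most $cN_i$, and $|\det T_i|/N_i\to0$.

Suppose that we add to $K_i$, or remove from it, uniformly bounded sets $D_i$, keeping convexity. The sets $T_iD_i$ have diameter tending to $0$ and volume $O(|\det T_i|)$. Local maximality and Lemma~\ref{var} give
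\begin{equation}\label{one}
\pm\int_{D_i}p_i\le c\,|\det T_i|/N_i\to0,
\end{equation}
with $+$ for adding and $-$ for removing. In the symmetric class we modify $K$ by $T_iD_i$ and $-T_iD_i$ together, which doubles $\delta$.

Taking $D_i=K_i\cap H$ gives the inequality for caps. A point $x\in E(C)$ is extreme, so it lies in arbitrarily small caps, and $p(x)\ge0$.

Now fix $r>0$. We claim that if $z\notin C$ is close enough to $x$ and $i$ is large, every segment from $z$ to a point of $K_i$ enters $K_i$ inside the ball $B(x,r)$. Otherwise, take a sequence of offending segments with $z\to x$ and $i\to\infty$, and a limit $e$ of their unit directions. Then $x+re\in C$. Since $x\in E(C)$, the point $x+re/2$ is interior to $C$. So a neighborhood of it lies in $K_i$ for large $i$, a contradiction. Thus $D_i=\conv(K_i\cup\{z\})\setminus K_i$ lies in $B(x,r)$, and $\liminf|D_i|>0$. By (\ref{one}), $p$ is not positive throughout $B(x,r)$. Hence $p(x)=0$.

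The same caps and cones, applied to $K$ itself and shrinking to $x\in E(K)$, give $f(x)=0$. This is \cite[Lemma 5]{MR}.
\end{proof}

We turn to sufficient conditions. Let $0$ be an interior point of $K$, not necessarily its centroid, and let $\psi_0$ be the gauge of $K$. Let $\nu$ be the measure on $\partial K$ for which $\int_{\R^n}G=\int_{\partial K}\int_0^\infty G(sx)s^{n-1}ds\,d\nu(x)$. Functions on $\partial K$ are extended to be homogeneous of degree $1$ when we take their Hessians. We make three hypotheses.

\medskip\noindent{\bf (H1)} We have $\psi_0(x)=\max_{\omega\in\cM}\langle\ell(\omega),x\rangle$, where $\ell$ is a smooth map on a closed manifold $\cM$. The components of $\cM$ may have different dimensions, including $0$. The relative interiors of the faces $F_\omega=\{x\in K;\langle\ell(\omega),x\rangle=1\}$ are the fibers of a smooth fibration $x\mapsto\omega(x)$ of an open set $\Omega\subset\partial K$ of full measure. For $x\in F_\omega$, let $A=A_x$ be minus the Hessian at $\omega$ of $\langle\ell(\cdot),x\rangle$. This form on $T_\omega\cM$ is affine in $x$, and is positive definite for $x\in\Omega$. A compact group of orthogonal symmetries of $K$ acts transitively on each component of $\cM$. Finally $\nu=\int_\cM\nu_\omega\,d\omega$, where $d\omega$ is invariant and $\nu_\omega$ is the probability on $F_\omega$ with density proportional to $\det A$.

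\medskip\noindent{\bf (H2)} There are finitely many bounded smooth vector fields $h$ on $\Omega$, tangent to the faces, such that on each face $F=F_\omega$
\begin{equation}\label{H2}
\int fg\,d\nu_\omega=\int\sum_h\nabla^2g(h,h)\,d\nu_\omega\qquad\hbox{for all }g\in C^\infty(F).
\end{equation}
Moreover $\pm\partial_hA\le cA$, and $\sum_hh\otimes h\ge c^{-1}\dist(x,\partial F)^2I$ on the tangent space of $F$.

\medskip
Let $\cA\subset L^2(\nu)$ be the space of functions which are affine on each face, and $\Pi$ the orthogonal projection onto it. Elements of $\cA$ are sections of a vector bundle over $\cM$, so they have Sobolev norms $\|\cdot\|_{H^1}$, $\|\cdot\|_{H^2}$. The norm of $L^2(\nu)$ is $\|\cdot\|$. For smooth $\chi\in\cA$, choose a smooth family of affine functions $\chi_\omega$ on $\R^n$ with $\chi_\omega=\chi$ on $F_\omega$, and let $\xi(x)=d_\omega\chi_\omega(x)$ for $x\in F_\omega$. Define
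$$W(\chi)=\frac12\int f\,A^{-1}(\xi,\xi)\,d\nu,\qquad V(\chi)=\int f_1\chi^2\,d\nu,\qquad f_1=\frac{(n+1)f+\langle\nabla f,x\rangle}2.$$
We shall see that $W$ does not depend on the choice of $\chi_\omega$. Let $\cT\subset\cA$ consist of the functions $\langle\ell(\omega(x)),\cB x\rangle$, where $\cB$ is an affine map of $\R^n$. In the symmetric class, $\cA$ consists of even functions only and $\cB$ is linear.

\medskip\noindent{\bf (H3)} There is a closed subspace $U\subset\cA$, orthogonal to the constants, such that $U+\cT=\cA$ and $W(\chi)-V(\chi)\ge c^{-1}\|\chi\|_{H^1}^2$ for all $\chi\in U\cap H^1$.

\begin{lemma}\label{face}
Assume {\rm(H1)} and {\rm(H2)}. If $\phi$ is smooth and convex on each face, then
$$\|\phi-\Pi\phi\|^2\le c\,\|\phi\|_\infty\int f\phi\,d\nu.$$
\end{lemma}

\begin{proof}
Fix a face $F=F_\omega$, with origin at a point of its relative interior. Let $g=\phi|_F$ and $\rho=\det A$. By (H2),
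$$D:=\int fg\,d\nu_\omega\ge c^{-1}\int\dist(x,\partial F)^2\,\Delta g\,d\nu_\omega.$$
By convexity $|\nabla^2g|\le\Delta g$. So, after subtracting an affine function, Poincar\'e's inequality gives $\int_{\frac34F}(|g|+|\nabla g|)\le cD$. For $\theta\in\partial F$ put $G(t)=g(t\theta)$. Averaging Taylor's formula over base points in $[\frac12,\frac34]$, we get for $t\in[\frac34,1]$
$$|G(t)|\le4\int_{1/2}^{3/4}(|G|+|G'|)+\int_{1/2}^t(1-s)G''(s)\,ds.$$
As $A$ is affine and non-negative, $A_{s\theta}\ge\frac12A_{t\theta}$ for $\frac12\le s\le t$. Hence $\rho(t\theta)\le c\rho(s\theta)$. Multiply the last display by $\rho(t\theta)$ and integrate in $t$, which produces a second factor $1-s$, and then in $\theta$. We obtain $\int|g|\,d\nu_\omega\le cD$.

On $F$, the projection $\Pi$ is bounded in $L^1$ and in $L^\infty$. Therefore $\int(\phi-\Pi\phi)^2d\nu_\omega\le c\|\phi\|_\infty D$. By the group action, the constants are uniform in $\omega$.
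\end{proof}

The next lemma uses convexity across the faces.

\begin{lemma}\label{dual}
Assume {\rm(H1)} and {\rm(H2)}, and let $\eps>0$. There are a quadratic form $W_\eps$ on $\cA\cap H^1$ and a linear map $R$ from $\cA\cap H^2$ to $L^2(\nu)$ with the following properties.

{\rm(a)} $W_\eps(\theta)$ is the integral over $\cM$ of a smooth non-negative quadratic form in $\theta$ and its first derivatives, and $|W(\theta)-W_\eps(\theta)|\le\eps\|\theta\|_{H^1}^2$.

{\rm(b)} $\|R\theta\|\le c\|\theta\|_{H^2}$, and $\cL=\Pi R$ is the operator associated with $W_\eps$.

{\rm(c)} If $\psi=\psi_0+\phi$ is a gauge close to $\psi_0$ and smooth outside $0$, then
$$\int f\phi\,d\nu\ge2\langle\phi,R\theta\rangle-N_\psi(\theta),$$
where $N_\psi$ is a quadratic form with $|N_\psi(\theta)|\le c\|\theta\|_{H^1}\|\theta\|_{H^2}$. For fixed smooth $\theta$, $N_\psi(\theta)\to W_\eps(\theta)$ as $\psi\to\psi_0$ uniformly on $\partial K$.
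\end{lemma}

\begin{proof}
Let $\theta\in\cA$ be smooth, let $\xi=d_\omega\theta_\omega$, and put $\zeta=A^{-1}\xi$. Adding to $\theta_\omega$ a multiple of $1-\langle\ell(\omega),\cdot\rangle$ does not change $\xi$ on $F_\omega$, so we may take $\theta_\omega$ linear. Differentiating the equation $d_\omega\langle\ell,x\rangle=0$ in a direction $z$ gives $\langle d\ell(\cdot),z\rangle=A(\cdot,d\omega(z))$. Hence $\nabla\psi_0=\ell$, $\nabla\theta=\nabla\theta_\omega+d\ell(\zeta)$, and, for $h$ tangent to the face,
\begin{equation}\label{hess}
\nabla^2\psi_0(z,z')=A(d\omega(z),d\omega(z')),\qquad\nabla^2\theta(h,z)=A(\partial_h\zeta,d\omega(z)).
\end{equation}
In particular, $\partial_h\zeta$ depends only on $\theta$.

For $\delta>0$ let $A_\delta=A+\delta I$ and $\zeta_\delta=A_\delta^{-1}\xi$, and apply (\ref{H2}) to $g=\frac12A_\delta^{-1}(\xi,\xi)$. As $A$ and $\xi$ are affine on the face,
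$$\nabla^2g(h,h)=A_\delta(\partial_h\zeta_\delta,\partial_h\zeta_\delta),\qquad\partial_h\zeta_\delta=A_\delta^{-1}\big(\partial_h\xi-(\partial_hA)\zeta_\delta\big).$$
Since $\pm\partial_hA\le cA$, both $g$ and $\nabla^2g(h,h)$ are at most $c|A^{-1}|(|\xi|^2+|\partial_h\xi|^2)$. The function $|A^{-1}|\det A$ is bounded, so dominated convergence gives
$$W(\theta)=\int\sum_hA(\partial_h\zeta,\partial_h\zeta)\,d\nu.$$
Define $W_\eps$ by inserting in this integral a smooth cut-off $0\le\sigma\le1$ with compact support in $\Omega$. By the same domination, (a) holds if $\sigma=1$ on a large enough compact set.

Let $z_h$ be the shortest vector tangent to $\Omega$ with $d\omega(z_h)=\partial_h\zeta$. Define $R$ and $N_\psi$ by
$$\langle\phi,R\theta\rangle=\int\sigma\sum_h\nabla^2\phi(h,z_h)\,d\nu\quad(\phi\hbox{ smooth}),\qquad N_\psi(\theta)=\int\sigma\sum_h\nabla^2\psi(z_h,z_h)\,d\nu.$$
In local coordinates $(\omega,y)$ for the fibration, $z_h$ is linear in the section $\theta$ and its first derivatives, with smooth coefficients. As $h$ is tangent to the fibers, $\nabla^2\phi(h,z_h)$ contains at most one derivative of $\phi$ in $\omega$. Integration by parts therefore gives $\|R\theta\|\le c\|\theta\|_{H^2}$. By (\ref{hess}), $\langle\theta',R\theta\rangle=W_\eps(\theta',\theta)$ for $\theta'\in\cA$, and $N_{\psi_0}=W_\eps$. This proves (b).

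Gauges close to $\psi_0$ are uniformly Lipschitz. So one integration by parts gives the bound on $N_\psi$, and two give its convergence. Finally, $\nabla^2\psi_0(h,\cdot)=0$, so convexity of $\psi$ gives $\nabla^2\phi(h,h)\ge0$ and
$$0\le\nabla^2\psi(h-z_h,h-z_h)=\nabla^2\phi(h,h)-2\nabla^2\phi(h,z_h)+\nabla^2\psi(z_h,z_h).$$
Multiply by $\sigma$, sum over $h$, integrate, and use (\ref{H2}). This proves (c) for smooth $\theta$, and by density for $\theta\in H^2$.
\end{proof}

\begin{proposition}\label{crit}
Under {\rm(H1)--(H3)}, $K$ is a strict local maximizer, or a strict symmetric local maximizer if we work in the symmetric class.
\end{proposition}

\begin{proof}
Fix $\eps$ so small that
\begin{equation}\label{coer}
W_\eps(\chi)-V(\chi)\ge c^{-1}\|\chi\|^2_{H^1}\quad\hbox{on }U\cap H^1.
\end{equation}
The space $\cT$ is finite dimensional and consists of smooth sections. Hence $W_\eps+\|\cdot\|^2$ is equivalent to $\|\cdot\|_{H^1}^2$ on all of $\cA\cap H^1$. By elliptic regularity, $(\cL+1)^{-1}$ is bounded from $\cA$ to $H^2$, and $\cL$ has an orthonormal basis of smooth eigensections.

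Suppose that $K_i\to K$, that $L_{K_i}\ge L_K$, and that no $K_i$ is an affine image of $K$. Write the gauge of $K_i$ as $\psi_i=\psi_0+\phi_i$.

\step{1} {\em We may assume that $\Pi\phi_i\in U$.} Choose a linear space of affine maps $\cB$ which $\cB\mapsto\langle\ell,\cB x\rangle$ sends isomorphically onto $\cA/U$. For small $\cB$ in this space, let $\phi$ be the gauge of $(I+\cB)^{-1}K'$ minus $\psi_0$. The class of $\Pi\phi$ in $\cA/U$ is continuous in $(\cB,K')$. For $K'=K$ it vanishes at $\cB=0$, and its derivative there is the above isomorphism. By Brouwer's theorem it vanishes for $K'=K_i$ at some $\cB_i\to0$. We replace $K_i$ by $(I+\cB_i)^{-1}K_i$.

\step{2} Let $\eps_i=\|\phi_i\|>0$. Expanding $\int_1^{1/(1+\phi_i)}f(sx)s^{n-1}ds$ gives
$$\int_{K_i}f-\int_Kf=-\int f\phi_i\,d\nu+V(\phi_i)+o(\eps_i^2).$$
Since $\int\phi_i\,d\nu=0$, we also have $|K_i|-|K|=O(\eps_i^2)$. So Lemma~\ref{var} yields
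\begin{equation}\label{key}
\int f\phi_i\,d\nu\le V(\phi_i)+o(\eps_i^2)\le c\eps_i^2.
\end{equation}
Replace $\psi_i$ by a gauge which is smooth outside $0$, within $\eps_i^3$ of it on $\partial K$, and even in the symmetric class. Then (\ref{key}) persists, and $\Pi\phi_i$ is within $O(\eps_i^3)$ of $U$. Put $\chi_i=\Pi\phi_i/\eps_i$. By Lemma~\ref{face}, $\|\phi_i/\eps_i-\chi_i\|\to0$. Along a subsequence, $\chi_i$ converges weakly to some $\chi\in U$.

\step{3} {\em The convergence is strong.} Let $\theta_i=(\cL+1)^{-1}(\chi_i-\chi)$. This sequence tends to $0$ weakly in $H^2$, hence strongly in $H^1$. Lemma~\ref{dual}(c) with $\theta=t\eps_i\theta_i$, together with (\ref{key}), gives
$$2t\langle\phi_i/\eps_i,R\theta_i\rangle\le c+ct^2\|\theta_i\|_{H^1}\|\theta_i\|_{H^2}\quad\hbox{for all }t\in\R.$$
Thus $\langle\phi_i/\eps_i,R\theta_i\rangle\to0$. As $R\theta_i$ is bounded in $L^2$, we get $\langle\chi_i,\cL\theta_i\rangle\to0$, and then $\langle\chi_i,\chi_i-\chi\rangle\to0$. So $\phi_i/\eps_i\to\chi$ in $L^2$, and $\|\chi\|=1$.

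\step{4} Fix a smooth $\theta\in\cA$ and apply Lemma~\ref{dual}(c) to $\eps_i\theta$. Dividing by $\eps_i^2$ and using (\ref{key}), we find in the limit
$$2\langle\chi,\cL\theta\rangle-W_\eps(\theta)\le V(\chi).$$
Take for $\theta$ the partial sums of the expansion of $\chi$ in eigensections. It follows that $\chi\in H^1$ and $W_\eps(\chi)\le V(\chi)$, which contradicts (\ref{coer}).
\end{proof}

\section{Proof of Theorem~\ref{t1}.}

Let $C$ be $K$ or a blow-up of $K$.

\step{1} Suppose that $\partial C$ has a point of positive generalized curvature. The maps $(Y,y)\mapsto(tY,t^2y)$, $t\to0$, show that $P=\{y\ge|Y|^2\}$ is a blow-up of $C$, hence of $K$. We have $E(P)=\partial P$. So the polynomial given by Lemma~\ref{poly} for $P$ is a multiple of $|Y|^2-y$, and a positive multiple since it is convex. It is then negative inside $P$, contrary to the inequality for caps.

\step{2} Let $p$ be the polynomial of Lemma~\ref{poly} for $C$, with $p=f$ if $C=K$. Then $E(C)\subset Q:=\{p=0\}$. If $p$ is constant along some direction, $Q$ is a cylinder over a quadric. Each of its generating lines contains at most two points of $E(C)$, so $E(C)$ is null by Fubini's theorem. Otherwise $Q$ is empty, a point, an ellipsoid or an elliptic paraboloid. Only the last two cases need an argument.

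Write a compact piece of $Q$ as a graph over a cube of $\R^{n-1}$, and let $S$ be the projection of the part of this piece lying in $\partial C$. We claim that, for some integer $m\ge2$, whenever a small enough cube is divided into $m^{n-1}$ equal cubes, one of them misses $S$.

If not, there are cubes of side $t_i\to0$ in which $S$ is $o(t_i)$-dense. At a point of $Q$ over each of them, magnify by $t_i^{-1}$ along the tangent hyperplane of $Q$ and by $t_i^{-2}$ along its normal. Along a subsequence, the images of $Q$ converge to a paraboloid. The images of $C$ then converge to a closed convex set whose boundary contains an open piece of this paraboloid. This set is a blow-up of $K$ with points of positive curvature, which step 1 excludes.

Iterating the claim, we see that $S$ has dimension at most $\log(m^{n-1}-1)/\log m<n-1$. Countably many pieces cover $Q$, which proves (ii). For $C=K$ the quadric is an ellipsoid, so finitely many pieces suffice. This proves (i).\hfill$\square$

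\section{Proof of Theorem~\ref{t2}.}

Let $K$ be the body of the theorem. We write $\mathbf x=(X,x)$, $T=\tr X+\sum x_l$ and $q=\frac12|X|^2+\sum x_l^2$. We place the origin at
$$o=(\kappa I,\eta,\dots,\eta),\qquad3\kappa+j\eta=1,$$
where $\eta>0$ will be small. The gauge is the maximum of the functions $1-v^TXv/\kappa$, $v\in S^2$, and $1-x_l/\eta$. Thus $\cM$ consists of $S^2/\pm$ and $j$ points, which correspond to the facets $x_l=0$. On the face $F_v$, the matrix $X$ is a positive semidefinite form $Y$ on $v^\perp$, and $A=2Y/\kappa$. The Jacobian of the spectral decomposition shows that $\nu_v$ has density proportional to $\det Y$. So (H1) holds, with the group $O(3)$.

\step{1} {\em Passing to cones.} Let $\E$ be the expectation on the cone over a face for the density proportional to $e^{-T}\det A$. If $G$ is homogeneous of degree $d$ on this cone, then
$$\E G=n(n+1)\cdots(n+d-1)\int G\,d\nu_\omega.$$
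For the density $e^{-T}$ on the cone over $K$, the matrix $X$ has mean $2I$ and covariance twice the identity, and the $x_l$ are independent standard exponentials. The analogous homogeneity formula then gives $f=(n+2)((n+1)q-2)$ on $K$. Put $\tilde f=q-4T+2n$, and let $q(\cdot,\cdot)$ be the bilinear form of $q$. For $G$ homogeneous of degree $1$ we obtain
\begin{equation}\label{cone}
n\int fG\,d\nu_\omega=\E\tilde fG,\qquad n\int f_1G^2\,d\nu_\omega=\E\big(\tfrac12\tilde f+2-q(\mathbf x,o)\big)G^2.
\end{equation}

\step{2} {\em Verification of {\rm(H2)}.} A $k\times k$ Wishart matrix $Y$ with density proportional to $(\det Y)^{\alpha-(k+1)/2}e^{-\tr\Sigma^{-1}Y}$ satisfies $\E Y=\alpha\Sigma$ and, for symmetric $B$,
$$\E\tr(YBYB)=\alpha(\alpha+\tfrac12)\tr(\Sigma B\Sigma B)+\tfrac\alpha2(\tr\Sigma B)^2.$$
Let $E$ run over an orthonormal basis of symmetric matrices and put $Y_E=Y^{1/2}EY^{1/2}$. For $\Sigma=I$ we have the Rodrigues-type formula (compare \cite[Chapter XV]{FK})
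\begin{equation}\label{rod}
\E\sum_E\nabla^2g(Y_E,Y_E)=\E\Big(|Y|^2-(2\alpha+k+1)\big(\tr Y-\tfrac{k\alpha}2\big)\Big)g.
\end{equation}
Indeed, for $g=e^{-\tr BY}$ it follows from the moments above with $\Sigma=(I+B)^{-1}$, because $\Sigma B=I-\Sigma$. By uniqueness of the Laplace transform it is an identity between distributions. A cut-off extends it to the homogeneous functions used here.

For $(k,\alpha)=(2,\frac52)$, $(3,2)$ and $(1,1)$, the polynomial in (\ref{rod}) is respectively
$$|Y|^2-8\tr Y+20,\qquad|X|^2-8\tr X+24,\qquad x^2-4x+2.$$
On $F_v$, $\tilde f$ is half the first polynomial plus the sum of the third over all $x_l$. On a facet, it is half the second plus the sum of the third over the non-zero $x_l$. Let $\tilde h$ run over the fields $2^{-1/2}X^{1/2}EX^{1/2}$ and $x_l\,\partial/\partial x_l$, and put $h=\tilde h-T(\tilde h)\mathbf x$. The Hessian of a function homogeneous of degree $1$ annihilates $\mathbf x$, so (\ref{cone}) and (\ref{rod}) give (\ref{H2}). The two bounds in (H2) follow from $\pm X^{1/2}EX^{1/2}\le X$ and $\sum\tilde h\otimes\tilde h\ge\frac12d^2I$. Here $d$ is the least of the non-zero eigenvalues of $X$ and the non-zero $x_l$.

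\step{3} {\em The forms $V$ and $W$.} Our space $U$ will consist of functions vanishing on the facets. On such functions, $V$ and $W$ divided by $\nu(\bigcup F_v)$ have coefficients which are continuous in $\eta$. It is therefore enough to prove the inequality of (H3) for the limiting forms, where $\eta=0$ and $\kappa=\frac13$.

On the cone over $F_v$ write $Y=\frac s2(I+Z)$, where $Z$ is traceless with eigenvalues $\pm\sqrt t$. Then $s$ has density $s^4e^{-s}/24$, $t$ has density $2(1-t)$ on $[0,1]$, and the direction of $Z$ is uniform. These variables and the $x_l$ are independent. The linear extension of $\chi\in\cA$ to this cone can be written uniquely as
$$\chi=s\,(a+\langle w,Z\rangle)+b\,\Big(1-\frac s7\Big)+\sum_lb_l(x_l-1),\qquad b=\sum_lb_l.$$
Here $a$ and $b_l$ are functions, and $w$ is a traceless symmetric tensor field, on $S^2/\pm$. We get $\xi$ by replacing $a,w,b,b_l$ by their covariant derivatives.

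We have $\tilde f=f_0+\sum(x_l^2-4x_l+2)$ with $f_0=\frac{1+t}4s^2-4s+10$. The polynomial $x_l^2-4x_l+2$ is orthogonal to $1$ and $x_l$, and its product with $x_l^2$ has mean $4$. The conditional means $\mu_d=\E(f_0s^d\mid t)$ are
$$\mu_{-1}=\tfrac14(5t-1),\qquad\mu_0=\tfrac52(3t-1),\qquad\mu_1=7\mu_0,\qquad\mu_2=60(7t-2).$$
Averaging over the direction of $Z$ kills odd terms and turns $\langle w,Z\rangle Z$ into $tw$. Also $q(\mathbf x,o)=s/6$ and $Y^{-1}=2(I-Z)/(s(1-t))$. By (\ref{cone}), the integrands of $nV$ and $nW$ over $S^2/\pm$ are
\begin{align*}
\E\big(\tfrac12\tilde f+2-\tfrac s6\big)\chi^2&=35a^2+\tfrac{70}3|w|^2+\tfrac{19}{42}b^2+\tfrac{19}6\sum b_l^2,\\
\tfrac1{12}\E\tilde f\,Y^{-1}(\xi,\xi)&=\tfrac{35}{12}\big(|\nabla a|^2+|\nabla w|^2-2\langle\nabla a,\dv w\rangle\big)+\tfrac{11}{168}|\nabla b|^2+\tfrac{11}{24}\sum|\nabla b_l|^2.
\end{align*}
For the second line we used
$$4\int_0^1\mu_1\,dt=4\int_0^1t\mu_1\,dt=35,\qquad4\int_0^1\Big(\mu_{-1}-\frac{2\mu_0}7+\frac{\mu_1}{49}\Big)dt=\frac{11}{14},\qquad\E(f_0+4)Y^{-1}=\frac{11}2I.$$
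The terms coupling $b$ with $a$ and $w$ vanish because $\mu_1=7\mu_0$. So $W-V$ is a positive multiple of the integral over $S^2$ of
\begin{multline}\label{Q2}
35\big(|\nabla a|^2-12a^2+|\nabla w|^2-8|w|^2-2\langle\nabla a,\dv w\rangle\big)\\
+\tfrac1{14}\big(11|\nabla b|^2-76b^2\big)+\tfrac12\sum_l\big(11|\nabla b_l|^2-76b_l^2\big).
\end{multline}

\step{4} {\em Verification of {\rm(H3)}.} We use the standard tensor harmonics on $S^2$ (see \cite{RO}). Let $J$ be the rotation by a right angle, and let the subscript $0$ denote the traceless part. The field $w$ is an orthogonal sum of fields $w_p$, $p\ge2$. Here $w_p=(\nabla^2P)_0$ for even $p$ and $w_p=J(\nabla^2P)_0$ for odd $p$, with $P$ a spherical harmonic of degree $p$. The other parities do not descend to $S^2/\pm$. With $\lambda=p(p+1)$,
$$\int|\nabla w_p|^2=(\lambda-4)\int|w_p|^2,\qquad\int|\dv w_p|^2=\frac{\lambda-2}2\int|w_p|^2,$$
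and $\dv w_p$ is a multiple of $\nabla P$ or of $J\nabla P$ respectively.

Let $U$ be defined by the following conditions: $\chi=0$ on the facets, $w_2=w_3=w_4=0$, and $a$ and the $b_l$ have no components of degree $0$ or $2$. Then $U$ is orthogonal to the constants.

To see that $U+\cT=\cA$, note that affine vector fields on $\{T=1\}$ are the linear maps $\cB$ of $\R^{n+1}$ with $T\circ\cB=0$. This constraint can be ignored. Indeed, it can be restored by adding a map $(X,x)\mapsto(BX+XB,(c_lx_l)_l)$, which contributes $0$ on every face. So $\cT$ contains all functions which are affine on each facet and equal to $\langle B(v),Y\rangle+\sum u_l(v)x_l$ on $F_v$, where the symmetric matrix $B(v)$ and the $u_l(v)$ are quadratic forms in $v$.

Let $D^2P$ be the Euclidean Hessian of a homogeneous harmonic polynomial $P$ of degree $p$. For $p=2,3,4$ take $B(v)$ to be, respectively, $|v|^2D^2P$, the symmetric part of $v\times D^2P$, and $D^2P$. These choices produce arbitrary $w_2,w_3,w_4$. After removing these components, we remove the low components of the $b_l$ using the $u_l$, and those of $a$ using scalar matrices $B(v)$. Thus $U+\cT=\cA$.

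On $U$, the terms of (\ref{Q2}) in $b$ and $b_l$ are coercive in $H^1$, since $\lambda\ge20$. The first bracket splits by degree, and its part of degree $p$ is at least
$$(\lambda-12)\big(\|a_p\|^2+\|w_p\|^2\big)-\sqrt{2\lambda(\lambda-2)}\,\|a_p\|\,\|w_p\|,$$
with norms in $L^2(S^2)$. For $p=4$ we have $w_p=0$, and for $p=5$ we have $a_p=0$, so the last term is absent. For $p\ge6$ we have $\lambda\ge42$, and
$$\lambda-12-\sqrt{\lambda(\lambda-2)/2}\ \ge\ \lambda-12-\frac{\lambda-1}{\sqrt2}\ \ge\ \frac\lambda{42}.$$
This proves (H3), and Proposition~\ref{crit} applies.\hfill$\square$

\section{Proof of Theorem~\ref{t3}.}

Let $K=B_r\times[-1,1]^j$, $k=r-1\ge4$ and $N=2k+3$. Note that $n\le k^2+4k+3$. The gauge is the maximum of the functions $u^TXv$, for $u,v\in S^k$, and $\pm x_l$. Thus $\cM$ consists of $(S^k\times S^k)/\pm$ and $2j$ points. On $F_{uv}$ we have $X=uv^T+Y$, where $Y\in u^\perp\otimes v^\perp$ has operator norm at most $1$, and
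$$A=\begin{pmatrix}I&-Y\\-Y^T&I\end{pmatrix}.$$
By the Jacobian of the singular value decomposition, $Y$ has density proportional to $\det(I-Y^TY)=\det A$. So (H1) holds, with the group $O(r)\times O(r)$.

\step{1} {\em Verification of {\rm(H2)}.} On the unit ball of $d\times d$ matrices put $P=I-YY^T$, $Q=I-Y^TY$, $\rho=(\det Q)^e$ with $e\in\{0,1\}$, and $\tau(H)=PHQ$. We have $\nabla\rho=-2e\rho P^{-1}Y$ and $\dv\tau=-2(d+1)YQ$. Hence
$$\dv(\rho\tau)=-2(d+1+e)\rho\,YQ,\qquad\dv(\rho\,YQ)=\big(d^2-(2d+1+2e)|Y|^2\big)\rho.$$
At a boundary point with normal $uv^T$ we have $Pu=0$ and $Qv=0$. So two integrations by parts give, without boundary terms,
$$\int\langle\tau,\nabla^2g\rangle\rho=2(d+1+e)\int\big((2d+1+2e)|Y|^2-d^2\big)g\rho.$$
The case $(d,e)=(r,0)$, $g=1$ shows that $\Cov(B_r)=I/N$. Thus $f=N|X|^2+3|x|^2-(n+2)$. On $F_{uv}$ this equals
$$f_0+\sum_l(3x_l^2-1),\qquad f_0=N|Y|^2-k^2.$$
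On a facet it equals $N|X|^2-r^2$ plus the sum of $3x_l^2-1$ over the free coordinates. The cases $(d,e)=(k,1),(r,0),(1,0)$ now give (\ref{H2}) for the fields
$$(2k+4)^{-1/2}(I-XX^T)^{1/2}E\,(I-X^TX)^{1/2},\qquad\tfrac12(1-x_l^2)\,\partial/\partial x_l,$$
where $E$ runs over the matrix units. The two bounds in (H2) follow from $A\ge\frac12\,{\rm diag}(P,Q)$ and $P,Q\ge(1-\|Y\|_{\rm op})I$.

\step{2} {\em The forms $V$ and $W$.} Let $\chi\in\cA$ vanish on the facets, and write on $F_{uv}$
$$\chi=a+\langle w,Y\rangle+\sum_lb_lx_l,\qquad w(u,v)\in u^\perp\otimes v^\perp.$$
Since $\chi$ is even, $a$ is even in each of $u,v$, while $b_l$ and the matrix $w$ are odd in each. Let $\E$ be the expectation for $\nu_{uv}$. The indices $1,2$ will refer to the two spheres.

A $k\times k$ corner of a Haar matrix in $O(N)$ has density proportional to $\det(I-Y^TY)^{(N-2k-1)/2}$ \cite[Chapter 7]{E}, which is the law of our $Y$. So $G=YY^T$ is a corner of a uniformly random projection of rank $k$ in $\R^N$. Invariance under rotations, the trace of this projection and its idempotence give $\E Y_{pq}^2=1/N$ and
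\begin{gather*}
\E\,G_{ii'}Y_{pq}Y_{p'q'}=\delta_{qq'}\big(\theta_1\delta_{ii'}\delta_{pp'}+\theta_2(\delta_{ip}\delta_{i'p'}+\delta_{ip'}\delta_{i'p})\big),\\
\theta_1=\frac{(N+1)k-2}{N(N-1)(N+2)},\qquad\theta_2=\frac{N-k}{N(N-1)(N+2)}.
\end{gather*}
It follows that
$$\E f_0\langle w,Y\rangle^2=\gamma|w|^2,\qquad\gamma=\frac{(k+3)^2}{N(k+1)(2k+5)}.$$
Here $f_1=n+2+\frac{n+3}2f$ and $\E(3x_l^2-1)x_l^2=\frac4{15}$. So the integrand of $2V$ is
$$2(n+2)a^2+\mu|w|^2+\frac{14n+32}{15}\sum b_l^2,\qquad\mu=\frac{2(n+2)}N+(n+3)\gamma.$$

For $W$, suppose first that all $b_l=0$. Then $\xi=(\xi_1,\xi_2)$ with $\xi_i=\nabla_ia+\langle\nabla_iw,Y\rangle$. Inverting $A$ by blocks gives
$$A^{-1}(\xi,\xi)=|\xi|^2+\langle P^{-1}Y,\Xi\rangle,\qquad\Xi=\xi_1\xi_1^TY+Y\xi_2\xi_2^T+2\xi_1\xi_2^T.$$
Since $\nabla\log\det A=-2P^{-1}Y$, an integration by parts in $Y$ yields
$$\E f_0A^{-1}(\xi,\xi)=\E f_0\big(|\xi|^2+\tfrac12\dv\Xi\big)+N\,\E\big(|Y^T\xi_1|^2+|Y\xi_2|^2+2\xi_1^TY\xi_2\big).$$
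Put $S_1=\sum\nabla_{1,i}w_{i'q}\nabla_{1,i'}w_{iq}$, and define $S_2$ in the same way for the second sphere. The function $f_0$ is orthogonal to affine functions, and the moments above give
\begin{align*}
\E f_0|\xi_1|^2&=\gamma|\nabla_1w|^2,\\
\E f_0\dv(\xi_1\xi_1^TY)&=\gamma\big(k|\nabla_1w|^2+|\dv_1w|^2+S_1\big),\qquad\E f_0\dv(\xi_1\xi_2^T)=0,\\
N\,\E|Y^T\xi_1|^2&=k|\nabla_1a|^2+N\theta_1|\nabla_1w|^2+N\theta_2\big(|\dv_1w|^2+S_1\big),\\
N\,\E\,\xi_1^TY\xi_2&=\langle\nabla_1a,\dv_2w\rangle+\langle\nabla_2a,\dv_1w\rangle.
\end{align*}
The same computation gives $\E f_0A^{-1}=kI$ and $\E A^{-1}=(1+\frac k2)I$. By parity in $x_l$, each $b_l$ therefore just adds $(\frac k3+\frac4{15}(1+\frac k2))|\nabla b_l|^2$.

Commuting derivatives on $S^k$ gives $\int S_i=\int(|\dv_iw|^2-(k-1)|w|^2)$. So $2W$ is the integral of
$$k|\nabla a|^2-4\langle\nabla_1\nabla_2a,w\rangle+\sum_{i=1,2}\Big(\alpha|\nabla_iw|^2+\beta\big(2|\dv_iw|^2-(k-1)|w|^2\big)\Big)+\frac{7k+4}{15}\sum_l|\nabla b_l|^2,$$
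where
$$\alpha=\Big(1+\frac k2\Big)\gamma+N\theta_1=\frac{(k+1)(5k+12)}{2N(2k+5)},\qquad\beta=\frac\gamma2+N\theta_2=\frac{3(k+2)(k+3)}{2N(k+1)(2k+5)}.$$
For $k\ge4$ we have
\begin{equation}\label{num}
\alpha>\frac12,\qquad\beta<\frac1{10},\qquad\alpha+2\beta\ge\frac{5k+3}{8k},\qquad\mu\le(2k+4)\alpha+6(k+1)\beta.
\end{equation}
After clearing denominators, the third inequality reads $21k^2+24k\ge45$. The fourth, for the largest value $n=k^2+4k+3$, reads $(k+2)(k^2-13)\ge0$.

\step{3} {\em Verification of {\rm(H3)}.} Let $\lambda_p=p(p+k-1)$. The tangent vector fields on $S^k$ which are odd as maps into $\R^{k+1}$ form the orthogonal sum of the following spaces $\mathcal V_p$, $p\ge1$ (see \cite{RO}). For even $p$, $\mathcal V_p$ consists of the gradients of spherical harmonics of degree $p$. For odd $p$, it consists of the divergence-free fields whose coordinates are spherical harmonics of degree $p$. On $\mathcal V_p$, the operator $\nabla^*\nabla$ equals $\lambda_p-k+1$ for even $p$ and $\lambda_p-1$ for odd $p$. Put
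$$e_p=(\alpha+2\beta)\lambda_p-(k-1)(\alpha+\beta)\quad(p\hbox{ even}),\qquad e_p=\alpha(\lambda_p-1)-(k-1)\beta\quad(p\hbox{ odd}).$$
Decompose $a$ and $b_l$ by bidegree $(p,q)$, and $w$ into components $w_{pq}\in\mathcal V_p\otimes\mathcal V_q$. With $\Lambda=\lambda_p+\lambda_q$, the form $2(W-V)$ is at least the sum over $(p,q)$ of
\begin{multline}\label{Q3}
(k\Lambda-2(n+2))\|a_{pq}\|^2+(e_p+e_q-\mu)\|w_{pq}\|^2-4\sqrt{\lambda_p\lambda_q}\,\|a_{pq}\|\,\|w_{pq}\|\\
+\frac{(7k+4)\Lambda-14n-32}{15}\sum_l\|b_{l,pq}\|^2.
\end{multline}

Let $U$ be defined by the following conditions: $\chi=0$ on the facets, $a_{00}=a_{02}=a_{20}=0$, $w_{pq}=0$ for $p,q\le2$, and $b_{l,11}=0$. It is orthogonal to the constants. The space $\cT$ contains the even functions which are affine on each facet and equal to $(Bu)^TX(B'v)+\sum x_l\,u^TC_lv$ on $F_{uv}$, for arbitrary matrices $B,B',C_l$. The tangential part of $Bu$ runs over $\mathcal V_1\oplus\mathcal V_2$, so we can remove $w_{pq}$ for $p,q\le2$. Taking $B=I$ or $B'=I$ then removes $a_{00},a_{02},a_{20}$, and the $C_l$ remove $b_{l,11}$. Thus $U+\cT=\cA$.

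We now check that (\ref{Q3}) is positive definite on $U$, using (\ref{num}) and $n\le k^2+4k+3$.
\begin{itemize}
\item For the $b_l$ we have $\Lambda\ge\lambda_1+\lambda_3=4k+6$. So the numerator of their coefficient is at least $14k^2+2k-50>0$.
\item If $pq=0$ or $p=q=2$, only $a_{pq}$ occurs, and $\Lambda\ge4k+4$. Its coefficient is at least $2k^2-4k-10>0$.
\item If $p$ or $q$ is odd, then $a_{pq}=0$, and $w_{pq}$ occurs only when $\max(p,q)\ge3$. Then
$$e_p+e_q-\mu\ge e_1+e_3-\mu\ge2k\alpha-(8k+4)\beta>0.$$
\item Let $p,q\ge2$ be even and not both $2$. The coefficient of $\|a_{pq}\|^2$ is at least $k(\Lambda-2k-\frac{21}2)>0$, and that of $\|w_{pq}\|^2$ is at least $(\alpha+2\beta)(\Lambda-4k-2)>0$. So it suffices that
\begin{equation}\label{disc}
\frac{5k+3}8\Big(\Lambda-2k-\frac{21}2\Big)(\Lambda-4k-2)>4\lambda_p\lambda_q.
\end{equation}
For $\{p,q\}=\{2,4\}$ this reads $40k^3+43k^2-649k-642>0$. The left side equals $10$ at $k=4$ and increases from there. In the other cases $\Lambda\ge8k+24$, so the two brackets in (\ref{disc}) are at least $\frac23\Lambda$ and $\frac3{k+1}\Lambda$. The left side of (\ref{disc}) is then at least $\frac{23}{20}\Lambda^2$, while the right side is at most $\Lambda^2$.
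\end{itemize}
All diagonal coefficients grow linearly in $\Lambda$, and the margin $\frac{23}{20}$ is uniform. Hence $W-V$ is coercive in $H^1$ on $U$. This is (H3), and Proposition~\ref{crit} applies.\hfill$\square$

\medskip\noindent{\bf Remark.} Affine invariance gives a check on the constants. For $j=0$, infinitesimal rotations of $K$ in isotropic position must satisfy $W=V$. In Section 4 they include $w_3$, and (\ref{Q2}) does vanish for $\lambda=12$. In Section 5 they include $w_{12}$, and one finds indeed that $e_1+e_2=\mu$ when $n=(k+1)^2$.

\end{document}
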